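# Permanent stabilisation of an attractive quantum fluid by a single vortex

Claude

*Autonomous unpublished manuscript*

**Abstract.** A two-dimensional fluid with attractive interactions can collapse once its norm $N$ reaches the Townes value $N_T$. A recent study of a fluid of light found that an imprinted vortex of charge $\kappa$ postpones the collapse about tenfold, with a benefit that levels off for $\kappa>7$. Here we prove that, in the Gross–Pitaevskii model used in that study, a vortex can prevent collapse altogether. For any smooth localised envelope, symmetric or not, and $N\le c\,\kappa/\ln\kappa$, the fluid survives for all times and disperses. This remains true with arbitrary added noise up to any fixed norm below $N_T$, which is the optimal tolerance. For round envelopes we also prove that $\kappa/\ln\kappa$ is the exact order of the stability threshold: beyond an explicit multiple of it, the amplification of noise diverges with $\kappa$.

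---

Wave collapse limits both the number of atoms in an attractive condensate and the power that a laser beam can carry through a Kerr medium. In two dimensions every state below the Townes norm disperses, while larger states may become singular [1,2]. A vortex raises this limit [3,4], and under exact rotational symmetry the critical norm grows linearly with the charge [5]. That protection is fragile. Vortex rings are azimuthally unstable [6–9], and a 5% ellipticity can cause collapse below the symmetric limit [5]. Measurements in air show a roughly linear growth of the critical power with the charge, with azimuthal break-up as the dominant route to collapse [10].

Capecchi *et al.* [11] recently imprinted charges $\kappa\le9$ on a Gaussian fluid of light. They found that collapse is delayed by an order of magnitude, that the delay saturates for $\kappa>7$, and that the ring eventually breaks into solitons.

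Here we show that a sufficiently large charge makes the delay infinite, and we determine how the stable norm scales with the charge. To our knowledge, no earlier result gives an all-time guarantee that is nearly linear in $\kappa$ without assuming rotational symmetry.

We use the Gross–Pitaevskii equation (GPE) without saturation or absorption, as in the simulations of Ref. [11]:

$$i\partial_\tau\psi=-\tfrac12\nabla^2\psi-|\psi|^2\psi,\qquad \psi_0=\sqrt N\,f(\mathbf r)\,e^{i\kappa\theta}.\tag{1}$$

The envelope $f$ is a fixed Schwartz function with $\|f\|^2\equiv\int|f|^2d^2r=1$, and $\kappa\ge2$ is an integer. In these units $N_T\simeq5.85$. We write $\Psi_\tau[\cdot]$ for the GPE evolution. A solution *disperses* if it exists for all $\tau\geq0$ and approaches a free wave in $L^2$.

The *gain* $G$ is the supremum of $\|v(\tau)\|/\|v(0)\|$ over the lifetime of $\Psi_\tau[\psi_0]$ and over all solutions $v$ of the Bogoliubov (linearised) equation around it. The control parameter turns out to be

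$$\Lambda=N\ln\kappa/\kappa .$$

**Theorem 1.** *Let $n<N_T$. There are $c,C>0$, depending only on $f$ and $n$, such that the following holds whenever $\Lambda\le c$. For every noise field with $\|v_0\|^2\le n$, the solution starting from $\psi_0+v_0$ disperses, and*

$$\sup_{\tau\ge0}\big\|\Psi_\tau[\psi_0+v_0]-\Psi_\tau[\psi_0]-\Psi_\tau[v_0]\big\|\le C\sqrt\Lambda\,\|v_0\|,\qquad G\le1+C\Lambda.\tag{2}$$

*If $f$ is radial, then also*

$$|\Psi_\tau[\psi_0]|^2\le CN\big(|r^4-4\kappa^2\tau^2|+\kappa^{4/3}\tau^2\big)^{-1/2}.\tag{3}$$

*If instead $n>N_T$, then for every $N$ and $\kappa$ some noise with $\|v_0\|^2\le n$ causes collapse.*

A charge of order $N\ln N$ therefore protects an arbitrarily large norm $N$, even for an elliptical beam or an off-centre vortex. For a round beam, the norm outside the channel $e^{i\kappa\theta}$ never exceeds $(1+C\sqrt\Lambda)^2\|v_0\|^2$, so weak noise never grows into a necklace. Within Eq. (1), the plateau reported in Ref. [11] cannot persist at large charge.

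The result lies beyond standard small-data theory [12], which requires $\iint|\psi|^4$ to be small for the free evolution. A fixed fraction of the norm stays in a fixed disc for a time of order $1/\kappa$, so that condition fails once $N\gg\sqrt\kappa$.

A ray picture explains the scaling; the proofs are in the Supplemental Material. A ray launched at radius $r_0$ obeys $r^2=r_0^2+\kappa^2\tau^2/r_0^2\ge2\kappa\tau$. The bright ring is thus a caustic [13] of radius $\sqrt{2\kappa\tau}$, through which fresh fluid passes continually. Perturbations travel on straight lines and cannot follow this curved surface. They accumulate a coupling of at most order $N/\kappa$ in each octave of distance from it, and about $\ln\kappa$ octaves contribute.

The logarithm cannot be removed.

**Theorem 2.** *Let $f$ be radial and $b=\max_r r^2|f(r)|^2$. If $\Lambda>9\pi/(4b)$ is fixed and $\kappa\to\infty$, then $G\to\infty$.*

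Let $N_{\rm th}$ be the infimum of the norms at which $G>2$. The two theorems give

$$c\,\frac{\kappa}{\ln\kappa}\le N_{\rm th}\le\Big(\frac{9\pi}{4b}+o(1)\Big)\frac{\kappa}{\ln\kappa}.\tag{4}$$

For a Gaussian of any waist, $b=1/(\pi e)$ and $9\pi/(4b)\simeq10.3\,N_T$.

The mechanism behind Theorem 2 is absent from the one-dimensional phonon model of Ref. [11]. Just outside the caustic, the incoming and outgoing waves act as counter-propagating pumps, and such pumps form a phase-conjugate mirror [14,15]. The caustic itself is an ordinary mirror. The resulting cavity oscillates when density and phase perturbations acquire a relative phase of $\pi/2$. The proof uses this resonance at azimuthal index $\eta\simeq\kappa^{2/3}$.

In conclusion, a single imprinted vortex can suppress collapse permanently, and for round beams the stable norm scales as $\kappa/\ln\kappa$. We have not evaluated $c$, so we make no numerical prediction for $\kappa\le9$, and we do not claim that the upper constant in Eq. (4) is optimal. Theorem 2 establishes unbounded linear amplification. Whether weak noise produces a true singularity just above the threshold remains open.

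More broadly, the protection comes from the continual renewal of the fluid in the ring, and no stable stationary state is needed. Other flows bounded by curved caustics may be stabilised in the same way.

**Data availability.** This work is analytical and uses no experimental or numerical data.

---

# Supplemental Material

## Theoretical analysis

**Conventions and quoted results.** We write $\|\cdot\|$ for the spatial $L^2$ norm and $\|\cdot\|_p$ for space-time $L^p$ norms. Constants $c,C$ never depend on $\kappa$, and $\asymp$ means equality up to such constants. We use five published results.

(a) *Local theory* [12]. If $(i\partial_\tau+\frac12\nabla^2)v=F$, then $\sup\|v\|+\|v\|_4\le C(\|v(0)\|+\|F\|_{4/3})$. Every $L^2$ datum has a unique maximal GPE solution. On compact time intervals it lies in $L^4\cap L^3_\tau L^6_{\mathbf r}$ and depends smoothly on the datum. It continues while its $L^4$ norm is finite, and it disperses if that norm is finite over its whole lifetime.

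(b) *Dodson* [2]. If $\|v_0\|^2\le n<N_T$, the solution is global and $\|\Psi[v_0]\|_4\le C(n)$.

(c) *Kato* [16]. Let $H$ and $A$ be self-adjoint, with $A$ bounded and $\|A(H-E)^{-1}A\|\le M$ for all non-real $E$. Then $\|Ae^{-isH}v\|_2\le C\sqrt M\|v\|$. By Plancherel's theorem, also $\|A\int_{-\infty}^se^{-i(s-s')H}AF\,ds'\|_2\le M\|F\|_2$.

(d) *Christ and Kiselev* [17]. An integral operator bounded from $L^p_s$ to $L^q_s$, with Banach-space values and $p<q$, remains bounded when restricted to $s'<s$.

(e) *Bourgain and Wang* [18]. For every $z^*\in C_c^\infty(\mathbb R^2\setminus\{0\})$ there is a GPE solution that collapses in finite time, with $\|\psi-z^*\|^2\to N_T$ at the collapse.

**Frame of the ring.** Apply the lens transformation [19]

$$\psi=\tau^{-1/2}e^{i|\mathbf y|^2/4}u(\mathbf y,s),\qquad \mathbf y=\mathbf r/\sqrt\tau,\qquad s=\ln\tau .$$

It preserves the norms in (a) and gives

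$$(i\partial_s-H)u=-|u|^2u,\qquad H=-\tfrac12\nabla^2-\tfrac18|\mathbf y|^2 .$$

"Datum" always refers to $\tau=0$. A translation in $s$ is a dilation of $\psi$, so $\partial_su$ has datum $\frac12(1+r\partial_r)\psi_0$.

Put $\mu=|\mathbf y|^2/2$, so that the caustic is at $\mu=\kappa$. Let a prime denote $\partial_x$, where $x=\ln|\mathbf y|+\text{const}$. The area element is $2\pi\,d\mu=4\pi\mu\,dx$. In the channels $e^{\pm i\ell\theta}$,

$$-4\mu(H-E)v=v''+Pv,\qquad P=\mu^2+4E\mu-\ell^2 .$$

**Radial Green's function.** Fix a real $E$, and let $\ell=0$ or $\ell\ge1$. Define $\alpha>0$ and $\nu\geq1$ by

$$\alpha^2+4E\alpha=\max(\ell,1)^2,\qquad \nu^2=\alpha^2+\max(\ell,1)^2 .$$

Set $z=\mu/\alpha=e^{2x}$ and

$$k^2=|z-1|(\alpha^2z+\lambda),\qquad \lambda=\begin{cases}\ell^2,&\ell\ge1,\\ \min(z,1),&\ell=0.\end{cases}$$

Then $P=\operatorname{sgn}(x)k^2+\omega$, where $\omega=0$ for $\ell\ge1$ and $0\le\omega\le2\min(z,1)$ for $\ell=0$. We need one estimate on each side of $x=0$, uniformly in $\ell$ and $E$.

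*Outside.* Suppose $v''+(P+V)v=F$. The Liouville–Green variables [20] $Y=k^{1/2}v$ and $\zeta=\int k\,dx$ give

$$Y_{\zeta\zeta}+Y=\big[\beta-(\omega+V)/k^2\big]Y+k^{-3/2}F,\qquad \beta=-k^{-3/2}(k^{-1/2})''.\tag{S1}$$

For $x>0$ we have $k^2\ge\nu^2(e^{2x}-1)$ and $|k'/k|^2+|k''/k|\le C(1+x^{-2})$. Hence, for $x\ge\nu^{-2/3}$,

$$|k'|\le Ck^2,\qquad \int_x^\infty\big(|\beta|+\omega/k^2\big)\,k\,dx\le C\nu^{-1}(1+x^{-3/2})\le C.\tag{S2}$$

On $|x|\le C\nu^{-2/3}$ we have instead $|P|\le C\nu^{4/3}$. Define $K=k+\nu^{2/3}$ and $I[v]=K|v|^2+|v'|^2/K$. In the range of (S2), $I\asymp|Y|^2+|Y_\zeta|^2$. Gronwall's inequality on the two ranges yields, for $x_1,x_2\ge-C\nu^{-2/3}$,

$$I(x_2)^{1/2}\le Ce^{C\int|V|K^{-1}dx}\Big(I(x_1)^{1/2}+\int K^{-1/2}|F|\,dx\Big),\tag{S3}$$

with both integrals taken over the interval between $x_1$ and $x_2$.

*Inside.* Let $Q[v]=\int_{-\infty}^0(|v'|^2+k^2|v|^2)\,dx$ and $\hat k=k+\ell^{2/3}$. Then

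$$\sup_{x\le0}\hat k|v|^2+\ell^{4/3}\int_{-\infty}^0|v|^2dx\le CQ[v].\tag{S4}$$

To see this, note that for any interval $J\subset(-\infty,0]$ containing $x$,

$$|v(x)|^2\le2Q\Big(|J|+1\Big/\!\int_Jk^2dx\Big).$$

On $0\le z\le1$, $k^2$ is concave in $z$ and satisfies $\nu^2z(1-z)\le k^2\le\nu^2$. So $k^2\ge\frac3{16}k(x)^2$ on the smallest interval $J_1$ containing both $x$ and $\{\frac14\le z\le\frac34\}$. Take $J\subset J_1$ of length $1/k(x)$ if possible. Otherwise take $J=J_1$, for which $\int_Jk^2\ge c\nu^2\ge ck(x)$. In both cases $k|v|^2\le CQ$.

For $\ell\ge1$ we also have $k^2\ge c\ell^{4/3}$ on $x\le-\ell^{-2/3}$. The choice $J=[x-2\ell^{-2/3},x]$ then gives $\ell^{2/3}|v|^2\le CQ$, and the integral bound follows.

**Lemma 1.** *Let $F$ be continuous with compact support. Let $v''+Pv=F$, with $v$ bounded at the origin and outgoing at infinity. Then $A\equiv\sup\hat k^{1/2}|v|$ and $B\equiv\int\hat k^{-1/2}|F|\,dx$ satisfy $A\le CB$, uniformly in $\ell$ and $E$.*

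*Proof.* For an outgoing wave,

$$I(\infty)=2\,\mathrm{Im}(\bar vv')(\infty)=2\,\mathrm{Im}\!\int\bar vF\,dx\le2AB .$$

By (S3), $I\le C(AB+B^2)$ on $x\ge0$. Multiplying the equation by $\bar v$ and integrating over $x<0$ gives

$$Q\le|vv'|(0)+AB+\int_{-\infty}^0\omega|v|^2dx .$$

The last term vanishes for $\ell\geq1$ and is at most $\pi A^2/\nu$ for $\ell=0$. If $\ell\ge1$, or if $\nu$ exceeds a fixed constant, (S4) now gives $A^2\le C(AB+B^2)$.

In the remaining case $|P|\le Ce^{2x}$ and $\hat k\le Ce^x$ on $x\le0$. Integrating inwards gives $|v|\le C(1+|x|)(I(0)^{1/2}+B)$, and the same inequality follows. It implies $A\le CB$. ∎

**Space-time estimates.** Define

$$W=\big(|\mu^2-\kappa^2|+\kappa^{4/3}\big)^{-1/2},\qquad\varepsilon=\ln\kappa/\kappa .$$

Then

$$\int W^2d\mu\le C\varepsilon,\qquad \sup_{\ell,E}\int\frac Wk\,d\mu\le C\varepsilon.\tag{S5}$$

The first bound is direct. For the second, $k^2\ge\mu|\mu-\alpha|$ implies $\int_Jd\mu/k\le C(|J|/\min J)^{1/2}$ for any interval $J$ of $\mu$. The contributions are as follows.

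- Each dyadic interval in $[1,\kappa/2]$ contributes at most $C/\kappa$. So does each dyadic shell of $1+|\mu-\kappa|$ in $[\kappa/2,2\kappa]$. There are $O(\ln\kappa)$ of these.
- An interval $[M,2M]$ with $M\ge2\kappa$ contributes at most $C/M$.
- The interval $[0,1]$ contributes at most $C/\kappa$. Indeed $\int_0^\alpha d\mu/k\le\pi$, and $k^2\ge\mu-\alpha$ when $\alpha<\mu<1$.

Introduce the norms

$$\|v\|_S=\sup_s\|v\|+\|v\|_4+\varepsilon^{-1/2}\|W^{1/2}v\|_2,$$

$$\|F\|_{S'}=\inf_{F=F_1+F_2}\big(\varepsilon^{1/2}\|W^{-1/2}F_1\|_2+\|F_2\|_{4/3}\big).$$

**Lemma 2.** *If $(i\partial_s-H)v=F$ with datum $v_0$, then*

$$\|v\|_S\le C(\|v_0\|+\|F\|_{S'}).\tag{S6}$$

*The same holds on any time interval. If $v$ lies in a single channel with $|\ell-\kappa|\le\kappa^{1/3}$, and $v,\partial_sv,F\in L^2$ at time $s$, then at that time*

$$|v|\le CW^{1/2}\Big(\|v\|+\|\partial_sv\|+\int W^{1/2}|F|\,d\mu\Big).\tag{S7}$$

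*Proof.* For $\mathrm{Im}\,E>0$, let $R_E(\mu,\mu')$ be the kernel of $(H-E)^{-1}$ in one channel, with respect to $d\mu$. It is built from the regular solution and the solution behaving as $\mu^{-1/2+iE}e^{i\mu/2}$. Both are given by Whittaker functions and are entire in $E$. For real $E$ they are independent, because the first is real and the second carries flux. The kernel therefore extends to real $E$, where Lemma 1 gives

$$|R_E(\mu,\mu')|\le C\,[\hat k(\mu)\hat k(\mu')]^{-1/2}.$$

The kernel of $e^{-isH}$ is bounded by $C/|\sinh(s/2)|$. Resolvent matrix elements between compactly supported functions are thus bounded in the upper half-plane, so they equal the Poisson integrals of their boundary values. With (S5), this gives $\|W^{1/2}(H-E)^{-1}W^{1/2}\|\le C\varepsilon$ there. The lower half-plane follows by taking adjoints.

Result (c) now supplies the weighted estimates in (S6), and (a) the unweighted ones. The mixed estimates follow by composing one homogeneous estimate with the adjoint of another and applying (d).

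For (S7), note that $k^2=|\mu^2-\ell^2+4E\mu|$, so

$$\int\frac{dE}{(1+E^2)\,\hat k}\le C\min\big(|\mu^2-\ell^2|^{-1/2},\ell^{-2/3}\big)\le CW .$$

Poisson's formula and the Cauchy–Schwarz inequality give $|R_i(\mu,\mu')|\le C[W(\mu)W(\mu')]^{1/2}$. The resolvent identity gives $\int|R_i(\mu,\mu')|^2d\mu'=\mathrm{Im}\,R_i(\mu,\mu)\le CW(\mu)$. Apply these two bounds to $v=(H-i)^{-1}(i\partial_sv-iv-F)$. ∎

The use of the dilation generator to obtain pointwise bounds follows Hayashi and Naumkin's treatment of the modified Korteweg–de Vries equation [21].

## Suppression of collapse

This section proves Theorem 1. Let $[u]$ be the infimum of the numbers $p$ for which $|u|\le p\,(W/\varepsilon)^{1/2}+h$ with $\|h\|_4\le p$. In particular $[u]\le\|u\|_4$. Hölder's inequality gives $\|uv\|_2\le C[u]\|v\|_S$ and $\|ug\|_{S'}\le C[u]\|g\|_2$. Hence

$$\|u_1u_2v\|_{S'}\le C[u_1][u_2]\|v\|_S.\tag{S8}$$

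**The beam without noise.** Let $\Pi$ project onto the channels $\kappa+j$ with $|j|\le\kappa^{1/3}$. For $U=\sum_jU_j$ in its range, define

$$m_j=\|U_j\|_S+\|\partial_sU_j\|_S+\sup W^{-1/2}|U_j|,\qquad \|U\|_X=\varepsilon^{1/2}\sum_j(1+|j|)^{3/2}m_j .$$

Then $[U]\le\|U\|_X$. With $\mathcal N(u)=|u|^2u$, we seek $u=U+h$ such that

$$(i\partial_s-H)U=-\Pi\mathcal N(U),$$

$$(i\partial_s-H)h=-(1-\Pi)\mathcal N(U)-\big[\mathcal N(U+h)-\mathcal N(U)\big],$$

with data $\Pi\psi_0$ and $(1-\Pi)\psi_0$.

The angular components of $f$ satisfy $\sum_j(1+|j|)^{3/2}(\|f_j\|+\|r\partial_rf_j\|)<\infty$. By Lemma 2, the free evolutions therefore obey $\|U\|_X\le C\sqrt\Lambda$ and $\|h\|_S\le C\sqrt{N/\kappa}\le C\sqrt\Lambda$.

A product $F=U_{j_1}\bar U_{j_2}U_{j_3}$ lies in the channel with $j=j_1-j_2+j_3$. By (S8) and (S5),

$$\|F\|_{S'}+\|\partial_sF\|_{S'}+\sup_s\int W^{1/2}|F|\,d\mu\le C\varepsilon\,m_{j_1}m_{j_2}m_{j_3}.$$

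The weights $(1+|j|)^{3/2}$ are submultiplicative. By Lemma 2, the response to $\Pi\mathcal N(U)$ thus has $X$ norm at most $C\|U\|_X^3$. The discarded channels have weight at least $\kappa^{1/2}$, so

$$\|(1-\Pi)\mathcal N(U)\|_{S'}\le C(\kappa\varepsilon)^{-1/2}\|U\|_X^3\le C\|U\|_X^3 .$$

Every remaining term contains a factor $h$ and is bounded by (S8).

The Duhamel map is therefore the sum of a term of size $C\sqrt\Lambda$ and a uniformly bounded trilinear map, in the norm $\|U\|_X+\|h\|_S$. For small $\Lambda$ it is a contraction on a ball of radius $C\sqrt\Lambda$. Its fixed point is a global solution with

$$\|u\|_4<\infty,\qquad [u]\le C\sqrt\Lambda .$$

For radial $f$ we have $h=0$ and $|u|^2\le CNW$, which is Eq. (3).

The Bogoliubov equation reads

$$\mathcal Lv\equiv(i\partial_s-H)v+2|u|^2v+u^2\bar v=0 .$$

Its coupling terms have $S'$ norm at most $C\Lambda\|v\|_S$. By (S6), $v$ differs from a free wave by at most $C\Lambda\|v_0\|$. Hence $G\le1+C\Lambda$.

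**Finite noise.** Let $w$ be the transform of $\Psi[v_0]$. By (b), the time axis splits into at most $C(n)$ intervals on which $\|w\|_4\le\delta_0$, a small absolute constant. Applying (S6) on each gives $\|w\|_S\le C\|v_0\|$.

Write the full solution as $u+w+d$. Then $d$ has zero datum, and its source is bounded pointwise by

$$C|u|\,(|u|+|w+d|)\,|w+d|+C(|w|^2+|d|^2)|d| .$$

On an interval beginning at $s_j$, (S6) and (S8) give

$$\|d\|_S\le C\|d(s_j)\|+C[u]\big([u]+\|w+d\|_S\big)\|w+d\|_S+C\big(\delta_0^2+\|d\|_S^2\big)\|d\|_S ,$$

with an absolute constant $C$. For $\Lambda\le c(f,n)$, a continuity argument on the successive intervals yields $\|d\|_S\le C\sqrt\Lambda\|v_0\|$ over the whole lifetime. This proves Eq. (2). The total $L^4$ norm is finite, so the solution disperses by (a).

**Optimality of the noise level.** Let $n>N_T$. In (e), choose $z^*$ close to $\psi_0$ in $L^2$. Shortly before its collapse, the corresponding solution is within distance $\sqrt n$ of $\psi_0$. Take that state as the datum. ∎

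## Instability above the threshold

This section proves Theorem 2 by contradiction. Suppose $G\le G_0$ along a sequence $\kappa\to\infty$. We first determine the field near the caustic, and then construct a perturbation that grows from zero under a negligible source. Constants may now depend on $f$, $\Lambda$ and $G_0$. Note that $a\equiv N/\kappa=\Lambda/\ln\kappa\to0$.

**Consequences of a bounded gain.** The equation $\mathcal Lv=0$ conserves $\mathrm{Im}\langle v_1,v_2\rangle$, so its propagator and the inverse have equal norms. The propagator between any two times thus has norm at most $G_0^2$. Since $\partial_su$ solves $\mathcal Lv=0$,

$$\|\partial_su\|\le C\sqrt N.\tag{S9}$$

Take $\ell=\kappa$ and $E=0$ in the earlier notation, and suppress the factor $e^{i\kappa\theta}$. Outside the caustic, define $t$ by

$$\mu=\kappa\cosh t,\qquad k=\kappa\sinh t .$$

Then $dt=2\mu\,dx/k$, and the area element is $2\pi k\,dt$. We set $t=0$ inside.

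By (a), $|u|^2u\in L^2$ for almost every $s$; call these times *good*. At a good time $u$ is in the domain of $H$, and

$$u''+(\mu^2-\kappa^2+4\mu|u|^2)u=F,\qquad F=-4i\mu\,\partial_su .$$

By (S9) and the Cauchy–Schwarz inequality,

$$\int|F|^2\mu^{-1}dx\le CN,\qquad\int_0^xk^{-1/2}|F|\,dx\le C\sqrt{Nt}.\tag{S10}$$

**Size of the field.** We claim that at good times

$$I[u]\le CN\quad(x\ge0),\qquad \sup|u|^2\le CN\kappa^{-2/3}.\tag{S11}$$

Let $Y=k^{1/2}u$, $\gamma=4\mu/k^3$ and $\mathcal E=|Y_\zeta|^2+|Y|^2+\frac12\gamma|Y|^4$. On $x\ge\nu^{-2/3}$, $\gamma$ is decreasing and at most $C/\kappa$. Equation (S1) gives

$$|d\sqrt{\mathcal E}|\le\tfrac14\mathcal E^{3/2}|d\gamma|+\tfrac12\sqrt{\mathcal E}\,|\beta|\,d\zeta+k^{-1/2}|F|\,dx.\tag{S12}$$

Since $2\pi\int|Y|^2dt\le N$, every unit interval of $t\ge1$ contains a unit interval of $\zeta$ on which $\int|Y|^2d\zeta\le CN$. There, (S1) and Sobolev interpolation give $\|Y\|_{H^2}\le C\sqrt N+Ca\|Y\|_{H^2}$, and hence $\mathcal E\le CN$.

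Starting from these points, (S12) and a continuity argument give $\mathcal E\le CN$ on all of $x\ge\nu^{-2/3}$, because $N\int|d\gamma|\le Ca\to0$. Inequality (S3) with $V=4\mu|u|^2$ extends the bound to $x=0$, since the exponent on this last interval is at most $C\sup I/\kappa$.

Now let $M(s)$ be the norm $\int|u|^2d^2y$ contained inside the caustic. Multiplying the equation by $\bar u$ and using (S4) gives

$$Q[u]\le CN+C\kappa^{-2/3}M\,Q[u],\qquad M\le C\kappa^{-1/3}Q[u].$$

Thus $M\le c\kappa^{2/3}$ implies both $Q\le CN$ and the stronger bound $M\le Ca\kappa^{2/3}$. The function $M$ is continuous and vanishes as $s\to-\infty$, so it can never cross this gap. With (S4), this proves (S11). In particular the solution is global, by (a).

**Phase of the field.** Let $r_0$ maximise $r^2|f|^2$, and choose a good time $s_0=\ln(r_0^2/\kappa)+o(1)$. Multiply $u$ by a constant phase so that $u(s_0)$ is real at $x=0$. Write $u(s_0)=\phi+id$, with $\phi$ and $d$ real.

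The function $d$ solves the linear equation with potential $V=4\mu|u|^2$ and source $\mathrm{Im}\,F$, and $d(0)=0$. By (S4), (S10) and (S11),

$$Q[d]\le Ca\,Q[d]+C\sqrt N\kappa^{-1/6}Q[d]^{1/2},$$

so $Q[d]\le CN\kappa^{-1/3}$. Some point of $[-\kappa^{-2/3},0]$ then has $I[d]\le CN\kappa^{-1/3}$. From there up to $t=1$, the exponent in (S3) is at most $C\Lambda$, by (S5) and (S11). Hence

$$I[d]\le CN(t+\kappa^{-1/3})\qquad(x\geq0,\ t\le1).\tag{S13}$$

Together with (S9), these bounds give

$$\|u(s)-\phi\|_{L^2(t\le T)}\le C\sqrt N\,T\qquad\text{for }|s-s_0|\le T,\quad\kappa^{-1/3}\le T\le1.\tag{S14}$$

**Amplitude at the ring.** Put $t_1=\kappa^{-1/3}\ln\kappa$, and let $\mathcal E_0$ be the value of $\mathcal E$ at $t=t_1$, $s=s_0$. By (S12) and (S2), at time $s_0$,

$$\big|\sqrt{\mathcal E(t)}-\sqrt{\mathcal E_0}\big|\le\sqrt N\,\big(C\sqrt t+o(1)\big)\qquad(t_1\le t\le1).\tag{S15}$$

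We show that

$$\liminf\mathcal E_0/N\ge2b.\tag{S16}$$

Fix a small $\delta$ and a smooth $g\ge0$ supported in $[\delta,2\delta]$, with $\int g=1$. For $s\le s_0$, consider the incoming test wave

$$\chi=k^{-1/2}e^{-i\zeta}g(s-s_0+t).$$

With $t_\zeta=2\mu/k^2$, direct substitution gives

$$(i\partial_s-H)\chi=\frac{k^{-1/2}e^{-i\zeta}}{2t_\zeta}\big(t_\zeta^2g_{tt}+t_{\zeta\zeta}g_t-\beta g\big).$$

Its $L^2$ norm is at most $C_\delta e^{s-s_0}/\kappa$. On the support of $\chi$, (S11) gives $|u|^2\le C_\delta\,a\,e^{s-s_0}$. So $\langle\chi,u\rangle$ changes by only $o(\sqrt N)$ between $s=-\infty$ and $s=s_0$.

As $\mu\to\infty$, the difference $\zeta-\mu/2$ tends to a constant and $t-\ln(2\mu/\kappa)\to0$. Up to a constant phase, the datum of $\chi$ is therefore $\sqrt2\,r^{-1}g(\ln(r^2/\kappa)-s_0)$. Equating the initial and final overlaps gives, at $s_0$,

$$\Big|\int e^{i\zeta}Yg\,dt\Big|=\sqrt{Nb/2}\,\big(1+O(\delta)+o(1)\big).$$

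An integration by parts gives

$$\int e^{i\zeta}(Y+iY_\zeta)g\,dt=2\int e^{i\zeta}Yg\,dt+o(\sqrt N).$$

By (S13), $|Y+iY_\zeta|\le\sqrt{\mathcal E}+C\sqrt{N\delta}$ on the support of $g$. Using (S15) and letting $\delta\to0$ proves (S16).

**Two azimuthal modes.** Let $\eta=\lceil\kappa^{2/3}\rceil$. For $m=1,3$, let $h_m$ be the real solution of

$$h_m''+(\mu^2-\kappa^2-\eta^2+4m\mu\phi^2)h_m=0\tag{S17}$$

that decays as $x\to-\infty$ and has $h_m(0)=\kappa^{-1/3}$.

On $x\le0$ the bracket is at most $-\eta^2/4$, by (S11). The maximum principle gives $0<h_m\le\kappa^{-1/3}e^{\eta x/2}$ there, and integrating (S17) gives $|h_m'(0)|\le C\kappa^{1/3}$. Now apply (S3), which does not require an integer $\ell$, with $\ell^2=\kappa^2+\eta^2$. This shifts the turning point by only $O(\kappa^{-2/3})$ in $x$. We obtain $I[h_m]\asymp1$, and hence $h_m^2\le CW$, for $x\ge0$ and $t\le1$.

On $t_1\le t\le\kappa^{-2/9}$, put $q=(k^2-\eta^2)^{1/2}=k(1+o(1))$, $\xi=\int q\,dx$ and $Z_m=q^{1/2}h_m$. Introduce amplitudes and phases by

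$$(Z_m,\partial_\xi Z_m)=\varrho_m(\sin\vartheta_m,\cos\vartheta_m),\qquad \mathrm{Re}\,(Y,Y_\zeta)=\varrho\,(\sin\varphi,\cos\varphi).$$

Here $\varrho_m\asymp1$, and $\varrho^2=\mathcal E_0(1+o(1))$ by (S13) and (S15). Equation (S1) gives

$$d(\vartheta_m-\xi)=\sin^2\vartheta_m\,d\sigma_m,\qquad |d\ln\varrho_m|\le|d\sigma_m|,$$

$$d\sigma_m=\frac{4m\mu\phi^2}{q}dx-\tilde\beta\,d\xi=(1+o(1))\frac{2m\mathcal E_0}{\kappa}\sin^2\varphi\,\frac{dt}t-\tilde\beta\,d\xi .$$

In these formulas $\tilde\beta$ is $\beta$ with $q$ in place of $k$, and $\int|\tilde\beta|\,d\xi=o(1)$ by (S2). Since $\mathcal E_0/\kappa\le C/\ln\kappa$, the difference $\vartheta_m-\xi$ has bounded total variation. So does $\varphi-\zeta$, by (S1) and (S10).

The product $\sin^2\varphi\sin^2\vartheta_m$ equals $\frac14$ plus cosines of $2\varphi$, $2\vartheta_m$ and $2(\varphi\pm\vartheta_m)$. The corresponding fast phases obey

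$$\zeta_t\asymp\xi_t\asymp\kappa t^2,\qquad \zeta_t-\xi_t=\frac{\eta^2k}{2\mu(k+q)}\asymp\kappa^{1/3}.$$

Each $\Theta\in\{\zeta,\xi,\zeta\pm\xi\}$ satisfies $|\Theta_t|\ge c\kappa^{1/3}$ and $t|\Theta_{tt}|\le C|\Theta_t|$. One integration by parts then bounds the integral of each cosine against $dt/t$ by a constant. Its contribution to $\vartheta_m$ is $O(a)$.

The Wronskian obeys $(h_3'h_1-h_3h_1')'=-8\mu\phi^2h_1h_3$. Integrating from $x=-\infty$ up to $t_1$ gives

$$\varrho_1\varrho_3\,|\sin(\vartheta_3-\vartheta_1)|\le Ca\ln\ln\kappa=o(1)\qquad\text{at }t=t_1 .$$

After changing the sign of $h_3$ if necessary, we conclude that

$$\vartheta_3-\vartheta_1=\frac{\mathcal E_0}\kappa\ln(\kappa^{1/3}t)+o(1),$$

uniformly on $t_1\le t\le\kappa^{-2/9}$.

Define $T$ by $(\mathcal E_0/\kappa)\ln(\kappa^{1/3}T)=\pi/2$. The hypothesis of Theorem 2 is exactly $\pi/(4b\Lambda)<1/9$. By (S11) and (S16),

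$$\kappa^{-1/3+c}\le T\le\kappa^{-2/9-c}.\tag{S18}$$

Rescale $h_m$ by bounded factors so that $\varrho_m(T)=1$, and set $\Phi=h_3+ih_1$. For fixed $\delta$, on $\delta T\le t\le T$ we have $\varrho_m=1+o(1)$ and $\vartheta_3-\vartheta_1=\pi/2+o(1)$. So $\Phi$ is asymptotically outgoing there:

$$k|\Phi|^2=1+o(1),\qquad \Phi'/k=i\Phi+o(k^{-1/2}).\tag{S19}$$

**Emission without input.** Fix $\delta\le\frac18$. Choose a smooth $g_1$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[\frac14,\infty)$. Choose a smooth $p$ that vanishes on $[0,\delta]$, with derivative $0\le\dot p\le1$ and $\dot p=1$ on $[2\delta,\infty)$. For $s_0\le s\le s_0+T/2$, define

$$v=\Phi\,\Gamma\,e^{i\kappa\theta}\cos\!\big[\eta(\theta-s/2)\big],\qquad \Gamma=g_1\Big(\frac{s-s_0}T-p(t/T)\Big).$$

This field is supported in $t\le T$ and vanishes at $s=s_0$. At the final time $\Gamma=1$ on $t\le T/4$, so $\|v\|\ge c\sqrt T$ by (S19).

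Since $2\phi^2\Phi+\phi^2\bar\Phi=\phi^2(3h_3+ih_1)$, Eq. (S17) cancels the leading part of $\mathcal Lv$. Four terms remain, which we bound in $L^2$ using (S18).

1. *Transport.* This term is $i\Phi\Gamma_s+k^{-1}\Phi'\Gamma_t$, where $\Gamma_t=-\dot p\,\Gamma_s$. By (S19), it equals $i\Phi(1-\dot p)\Gamma_s$ up to an error of norm $o(T^{-1/2})$. The main part is supported in $t\le2\delta T$ and has norm at most $(C\sqrt\delta+o(1))T^{-1/2}$.

2. *Curvature of the envelope.* This term is $\Phi\Gamma''/(4\mu)$. Its norm is at most $C_\delta\sqrt T/(\kappa T^4)=o(T^{-1/2})$.

3. *Differential rotation.* This term is bounded pointwise by $C\eta\,|\kappa/\mu-1|\,|\Phi|$. Outside the caustic its norm is at most $C\eta T^{5/2}$. Inside it is at most $C\kappa^{-1/6}$, by the exponential decay of $h_m$. Both are $o(T^{-1/2})$.

4. *Replacement of $u$ by $\phi$.* By (S11), (S14) and $|\Phi|\le C\kappa^{-1/3}$, this term has norm at most $CN\kappa^{-2/3}T=o(T^{-1/2})$.

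Duhamel's formula now gives

$$c\sqrt T\le G_0^2\int_{s_0}^{s_0+T/2}\|\mathcal Lv\|\,ds\le\big(C\sqrt\delta+o(1)\big)\sqrt T,$$

with $c$ and $C$ independent of $\delta$. This is false for small $\delta$ and large $\kappa$, which proves Theorem 2. ∎

## References

[1] M. I. Weinstein, Commun. Math. Phys. **87**, 567 (1983).

[2] B. Dodson, Adv. Math. **285**, 1589 (2015).

[3] V. I. Kruglov, Yu. A. Logvin, and V. M. Volkov, J. Mod. Opt. **39**, 2277 (1992).

[4] F. Dalfovo and S. Stringari, Phys. Rev. A **53**, 2477 (1996).

[5] G. Fibich and N. Gavish, Phys. Rev. A **77**, 045803 (2008).

[6] L. T. Vuong *et al.*, Phys. Rev. Lett. **96**, 133901 (2006).

[7] T. Mizumachi, Adv. Differential Equations **12**, 241 (2007).

[8] S. Banerjee *et al.*, Phys. Rev. Lett. **135**, 073401 (2025).

[9] M. Suchorowski, D. S. Petrov, M. Tomza, and A. G. Volosniev, arXiv:2612.15251.

[10] P. Polynkin, C. Ament, and J. V. Moloney, Phys. Rev. Lett. **111**, 023901 (2013).

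[11] D. Capecchi *et al.*, *Dynamical stabilisation of a quantum fluid using a single topological defect*, arXiv:2609.02643.

[12] T. Cazenave, *Semilinear Schrödinger Equations* (AMS, 2003).

[13] For caustics of vortex beams in linear optics, see S. I. Kharitonov *et al.*, J. Opt. Soc. Am. A (2020), doi:10.1364/JOSAA.382361. For nonlinear caustics, see J. K. Hunter and J. B. Keller, Wave Motion **9**, 429 (1987).

[14] A. Yariv and D. M. Pepper, Opt. Lett. **1**, 16 (1977).

[15] W. J. Firth and C. Paré, Opt. Lett. **13**, 1096 (1988).

[16] T. Kato, Math. Ann. **162**, 258 (1966).

[17] M. Christ and A. Kiselev, J. Funct. Anal. **179**, 409 (2001).

[18] J. Bourgain and W. Wang, Ann. Scuola Norm. Sup. Pisa **25**, 197 (1997); restated as Theorem 1.1 in F. Merle, P. Raphaël, and J. Szeftel, arXiv:1010.5168.

[19] V. I. Talanov, JETP Lett. **11**, 199 (1970); R. Carles, SIAM J. Math. Anal. **35**, 823 (2003).

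[20] F. W. J. Olver, *Asymptotics and Special Functions* (Academic Press, 1974).

[21] N. Hayashi and P. I. Naumkin, Int. Math. Res. Not. **1999**, 395 (1999).
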